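# Sharp thresholds for the reversal of precession of a massive superfluid vortex in $r^k$ traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vortex whose core holds a second, immiscible condensate can precess against its own circulation. Theoretical evidence for this effect has come from variational models and simulations. We prove it for the coupled Gross-Pitaevskii equations, for small displacements from the center of any $r^k$ trap with $k\ge2$, in the limit where the healing length $\xi$ is small compared with the condensate radius $R$. The low-lying dipole frequencies solve, asymptotically, a quadratic equation with no adjustable parameter. A core heavier than the fluid it displaces reverses the precession at a sharp threshold. For $k>2$, this happens at a core radius of order $R(\xi/R)^{2/k}$, while a light core becomes dynamically unstable at a radius of order $R(\xi/R)^{2/(k+2)}$. We find both prefactors in closed form. Point-vortex models miss both of these thresholds.

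## I. Introduction

The first vortex created in a dilute Bose-Einstein condensate had a second hyperfine species in its core [1]. Such cores could be imaged repeatedly, and a few were seen to precess against their circulation [2]. An empty vortex, in contrast, circles a static trap in the sense of its own flow [3], with a leading logarithmic law that is known rigorously [4]. The logarithm drops out of the central precession frequency when the trap is flatter than harmonic [5].

Filled cores are usually modeled as massive point particles [6], a picture that continues to guide simulations [7,8]. Richaud, Massignan, Penna, and Fetter [9] extended it to $r^k$ traps. Their variational Lagrangian gives the core a potential energy $\nu\rho^k$ at distance $\rho$ from the center, with $\nu$ proportional to the number of core atoms. It predicts reversed precession for large enough $\nu$.

Ruban [10] independently found the reversal in a harmonic trap, both variationally and numerically. His model includes the added mass, buoyancy, and surface tension of the core, and for a common trap it requires $g_{bb}<g_{aa}$. D'Ambroise *et al.* [11] fitted its coefficients to Bogoliubov spectra and found an oscillatory instability. None of these reductions controls its error. They also evaluate the trap at a single point, so for $k>2$ the weight of the core has no effect on small orbits around the center.

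Here we work directly with the coupled Gross-Pitaevskii (GP) equations. Let $\varepsilon=\xi/R$, and let $w$ be the core radius in units of $R$. We prove that the low-lying dipole frequencies of the centered vortex, in units of $\hbar/m_aR^2$, are asymptotically the roots of

$$
M\Omega^2-2\Omega+2\omega-K=0,\qquad M=(1+\varrho)w^2,\qquad K=\frac{k(\lambda-1)w^k}{2\varepsilon^2}. \tag{1}
$$

The parameters $\varrho$ and $\lambda$ are the ratios of the mass and of the weight of the core to those of the displaced fluid. The frequency $\omega$ is $\ln(1/w)$ for $k=2$ and a ratio of gamma functions for $k>2$. For $k=2$, Eq. (1) proves the leading terms of Ruban's estimate and corrects the threshold of Ref. [9]. For $k>2$, it gives two thresholds that, to our knowledge, are new.

Section II constructs the stationary filled vortex and the flow around it. Section III reduces the Bogoliubov equations to Eq. (1), with the error stated in Eq. (29), and derives the thresholds. Section IV summarizes the results and their limits.

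## II. Filled vortex in the Thomas-Fermi regime

### A. Coupled equations

Component $a$ carries the vortex. It lies in a two-dimensional trap $V_a=\mu_a(r/R)^k$, with $k\ge2$ and $\mu_a=g_{aa}n_0$. Component $b$ fills the core and feels a trap $V_b$. We measure lengths in units of $R$ and times in units of $m_aR^2/\hbar$. With $\sigma=\sqrt{g_{aa}/g_{bb}}$, we set $\Psi_a=\sqrt{n_0}\,\psi_a$ and $\Psi_b=\sqrt{\sigma n_0}\,\psi_b$. The GP equations become

$$
\begin{aligned}
2i\varepsilon^2\partial_t\psi_a&=\left(-\varepsilon^2\nabla^2+r^k+|\psi_a|^2+\gamma|\psi_b|^2\right)\psi_a,\\
2i\sigma\varepsilon^2\partial_t\psi_b&=\left(-\kappa\varepsilon^2\nabla^2+V+\gamma|\psi_a|^2+|\psi_b|^2\right)\psi_b .
\end{aligned}\tag{2}
$$

Here $\varepsilon=\hbar/(R\sqrt{2m_a\mu_a})$, $\kappa=\sigma m_a/m_b$, and $V=\sigma V_b/\mu_a$. We assume immiscibility, $\gamma=g_{ab}/\sqrt{g_{aa}g_{bb}}>1$. The mass ratio in Eq. (1) is $\varrho=\sigma^2/\kappa=\sigma m_b/m_a$.

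Let $n=\max(1-r^k,0)$ be the Thomas-Fermi (TF) density. We take $V(r)$ to be smooth for $r>0$, confining, and equal to $\lambda r^k$ near the origin. To keep the $b$ atoms from leaking out of the core, we require

$$
V+\gamma n>1\quad\text{for all } r. \tag{3}
$$

For a pure power law, this condition is just $\lambda>1$. It thus includes the common trap of Ref. [9], where $\lambda=\sigma$, whenever $g_{bb}<g_{aa}$. For $\lambda\le1$, the $b$ trap must be raised near the rim. Its shape there does not enter the results.

A stationary vortex has $\psi_a\propto f(r)e^{i\theta}$ and $\psi_b\propto h(r)$, where

$$
\begin{aligned}
(-\nabla^2+r^{-2}+W_a)f&=0, &\varepsilon^2W_a&=r^k+f^2+\gamma h^2-1,\\
(-\kappa\nabla^2+W_b)h&=0, &\varepsilon^2W_b&=V+\gamma f^2+h^2-\mu .
\end{aligned}\tag{4}
$$

All integrals carry the measure $r\,dr$ unless $dr$ is displayed. The number of core atoms defines $w$ through

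$$
\int h^2=\tfrac12w^2,\qquad N_b=\pi\sigma n_0R^2w^2. \tag{5}
$$

We fix $k,\gamma,\kappa,\sigma,V$ and let $\varepsilon\to0$ with

$$
\varepsilon\ll w\ll\varepsilon^{1/(k+1)}, \tag{6}
$$

where $x\ll y$ means $x/y\to0$. The letters $c$ and $C$ denote positive constants independent of $\varepsilon$.

### B. Local Thomas-Fermi bounds

Suppose that $v>0$ solves $-\varepsilon^2\nabla^2v+v^3=mv$ on a disk of radius $\ell$, where $m_-\le m(\mathbf x)\le m_+$. At the center of the disk,

$$
m_--C\varepsilon^2/\ell^2\le v^2\le\max(m_+,0)+C\varepsilon^2/\ell^2 . \tag{7}
$$

Both bounds follow from standard comparisons. Let $v_1$ be the first Dirichlet eigenfunction of the disk, with maximum 1 and eigenvalue $j^2/\ell^2$. Then $tv_1$ is a strict subsolution for $0<t^2<m_--j^2\varepsilon^2/\ell^2$, so it cannot touch $v$ as $t$ increases from zero. For the upper bound, $y=v^2-\max(m_+,0)$ obeys $\varepsilon^2\nabla^2y\ge2y^2$ wherever it is positive. It therefore lies below the supersolution $12\varepsilon^2\ell^2/(\ell^2-|\mathbf x|^2)^2$.

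Let $f_0\le1$ be the empty vortex, the positive energy minimizer with $h=0$. Applying Eq. (7) on disks whose radius is a small multiple of $r$ gives, for every $\delta>0$,

$$
|f_0^2-n|\le\delta r^k+C_\delta\,\varepsilon^2/r^2 . \tag{8}
$$

### C. Stationary state with a filled core

We factor out the empty vortex, as in Ref. [12], by writing $f=f_0u$. Up to a constant, the energy at fixed $\mu_a$ and $N_b$ is

$$
I=\int\Big[\varepsilon^2(f_0^2u'^2+\kappa h'^2)+\tfrac12(f^2-f_0^2)^2+\gamma f^2h^2+\tfrac12h^4+(V-1)h^2\Big]. \tag{9}
$$

We minimize $I$ over $f,h\ge0$, subject to Eq. (5) and two auxiliary constraints: $f\le\delta_0$ for $r\le w/2$, and $h\le\delta_0$ for $r\ge2w$. Here $\delta_0$ is small and fixed. Confinement guarantees a minimizer, and it has $u\le1$ because truncation lowers $I$.

Define $G(F,H)=\frac12(F^2+H^2-1)^2+(\gamma-1)F^2H^2$. The surface tension $\Sigma$ is the infimum of $\int_{-\infty}^{\infty}(F'^2+\kappa H'^2+G)\,dx$ over walls joining $(0,1)$ to $(1,0)$.

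For $r\le3w$, the potential terms of Eq. (9) differ from $G(f,h)$ by at most $C(1-f_0^2)+|V|h^2$. By Eqs. (6) and (8), this difference integrates to $O(w^{k+2}+\varepsilon^2\ln(w/\varepsilon))=o(\varepsilon w)$. On $[w/4,3w]$, we may replace $G(f,h)$ by $G(u,h)$ with the same accuracy. For $r\ge3w$, Eqs. (3) and (8) and the constraint on $h$ bound the potential terms below by $ch^2$. Comparison with a trial wall at $r\simeq w$ then gives

$$
\int_{w/4}^{3w}\!\left[\varepsilon^2(u'^2+\kappa h'^2)+G(u,h)\right]+\int_0^{w/4}\!G(f,h)+c\int_{3w}^\infty\! h^2\le\varepsilon w\,[\Sigma+o(1)]. \tag{10}
$$

The usual sharp-interface argument [13] now applies on $[w/4,3w]$. In the variable $r/\varepsilon$, the pair $(u,h)$ is equicontinuous. It stays close to a zero of $G$ except on boundedly many intervals of bounded length. We have $h^2\le1+\sqrt{2G}$ everywhere and $h^2\le CG$ near $(1,0)$. Equation (5) therefore forces a passage from $(0,1)$ to $(1,0)$ at some radius $w_*\ge w[1-o(1)]$.

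This passage costs at least $\varepsilon w_*[\Sigma-o(1)]$, which exhausts the right side of Eq. (10). Hence $w_*/w\to1$, and there is no other excursion from the zeros of $G$. Along subsequences, $(f,h)(w_*+\varepsilon x)$ converges to a minimizing wall $(F,H)$. Our final formulas do not depend on this wall, so it suffices to work along such a subsequence.

It remains to remove the auxiliary constraints. Testing the equation for $h$ near $r=3w/4$, where $(f,h)\to(0,1)$, shows that $\mu\to1$. For $r\ge5w/4$, Eq. (7) gives $f^2\ge n-\gamma\delta_0^2-o(1)$, so Eq. (3) yields $\varepsilon^2W_b\ge c$. For $r\le7w/8$, Eq. (7) gives $h^2\ge1-\gamma\delta_0^2-o(1)$, so $\varepsilon^2W_a\ge c$. Upper constraints leave $f$ and $h$ subsolutions of Eq. (4). By the maximum principle, each decays exponentially from its $o(1)$ value at the border of the corresponding region. Neither constraint is therefore active.

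We thus have a positive solution of Eq. (4), which is the state studied below. It has four properties.

**(P1)** For each $\delta>0$, there is an $L$ such that $f+|h-1|<\delta$ for $r<w_*-L\varepsilon$, and $|f^2-n|+h<\delta$ for $r>w_*+L\varepsilon$. In between, the profile converges to $(F,H)$.

**(P2)** $\int_{r<3w/4}(f'^2+f^2/r^2)=o(1)$, and $h\le e^{-cr/\varepsilon}$ for $r\ge3w/2$.

**(P3)** Equation (8) holds with $f$ in place of $f_0$ for $r\ge2w$.

**(P4)** With $d=\varepsilon^{2/3}$, we have $c\le f^2/(n+d)\le C$ for $2w\le r\le1+2d$.

The first three follow from the exponential decay, Eq. (4), and Eq. (7). For (P4), use Eq. (7) with $\ell\propto1-r$ when $1-r\ge Cd$. In the remaining edge layer, Eq. (7) with $\ell=d$ gives $f^2\le Cd$. Hence $|W_a|\le Cd^{-2}$ there, and Harnack's inequality gives the lower bound.

### D. Dipolar flow outside the core

A displaced vortex generates a phase perturbation $\phi_k(r)\sin\theta$ that must satisfy the continuity equation [14]. Thus $(rn\phi_k')'=n\phi_k/r$, which is hypergeometric in the variable $r^k$. The solution regular at $r=1$ is

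$$
\phi_k=\frac{\Gamma(1-p)\Gamma(1-q)}{\Gamma(2/k)}\,\frac{{}_2F_1(p,q;1;1-r^k)}{r},\qquad p,q=\frac12-\frac1k\mp\sqrt{\frac14+\frac1{k^2}} . \tag{11}
$$

The standard connection formulas give, for small $r$,

$$
\phi_k=r^{-1}+\omega(r)\,r+O(r^{k-1}),\qquad \phi_k'=-r^{-2}+\omega(r)+O(r^{k-2}). \tag{12}
$$

Here $\omega(r)=\ln(1/r)$ for $k=2$. For $k>2$, it is the positive constant

$$
\omega_k=\frac{\Gamma(-2/k)\,\Gamma(1-p)\,\Gamma(1-q)}{\Gamma(2/k)\,\Gamma(p)\,\Gamma(q)} . \tag{13}
$$

In Eq. (1), $\omega=\omega(w)$. We also write $\Lambda=\omega+w^k/\varepsilon^2$.

As $k\to\infty$, $\omega_k$ tends to the hard-wall value 1. Equation (13) gives $\omega_4\approx1.76$ and $\omega_6\approx1.42$. For comparison, the matching factors reported in Ref. [5] for an empty vortex at $\mu=80$ correspond to $1.78$ and $1.43$.

## III. Dynamics of the massive vortex

### A. Bogoliubov equations

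To describe a core that circles the center at angular velocity $\Omega$, we set $\vartheta=\theta-\Omega t$ and

$$
\psi_a\propto e^{i\theta}(f+A\cos\vartheta-iB\sin\vartheta),\qquad \psi_b\propto h+Y\cos\vartheta-iZ\sin\vartheta .
$$

Linearizing Eq. (2) gives

$$
\begin{aligned}
(-\nabla^2+W_a)A+2(A-B)/r^2+2\varepsilon^{-2}f(fA+\gamma hY)&=-2\Omega B,\\
(-\nabla^2+W_a)B+2(B-A)/r^2&=-2\Omega A,\\
(-\kappa\nabla^2+\kappa/r^2+W_b)Y+2\varepsilon^{-2}h(hY+\gamma fA)&=-2\sigma\Omega Z,\\
(-\kappa\nabla^2+\kappa/r^2+W_b)Z&=-2\sigma\Omega Y .
\end{aligned}\tag{14}
$$

These are the Bogoliubov equations of the dipole sector, and a complex eigenfrequency signals dynamical instability. We write them as $\mathcal L\Phi+2\Omega J\Phi=0$, with $\Phi=(A,B,Y,Z)$ and $J\Phi=(B,A,\sigma Z,\sigma Y)$.

Let $Q(\Phi,\tilde\Phi)=\int\tilde\Phi\cdot\mathcal L\Phi$ be the associated symmetric form, and let $Q(\Phi)=Q(\Phi,\Phi)$. We set $\phi=B/f$ and abbreviate $[\phi_1,\phi_2]=\phi_1'\phi_2'+\phi_1\phi_2/r^2$. For $v$ vanishing at the origin, Eq. (4) gives

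$$
\int\left[v'^2+(W_a+r^{-2})v^2\right]=\int f^2(v/f)'^2,\qquad \int\left(\kappa v'^2+W_bv^2\right)=\kappa\int h^2(v/h)'^2 . \tag{15}
$$

### B. Rigidity of the core

We first show that the displacement of the core is the only soft degree of freedom. Let $X$ be the space of perturbations with $A(w_*)=0$, for which the wall is pinned. Define

$$
\|\Phi\|^2=\int\!\left[\frac{\varpi A^2+Y^2}{\varepsilon^2}+\frac{B^2+Z^2}{r^2+w^2}\right]+\int_{r>w/2}\! f^2\phi'^2+\int_{r>1/2}\!\left[f^2(A/f)'^2+h^2(Z/h)'^2\right], \tag{16}
$$

where $\varpi=1$ for $r<1/2$ and $\varpi=f^2$ beyond. The two bounds we need are

$$
\Big|\int\tilde\Phi\cdot J\Phi\Big|\le C\varepsilon\|\Phi\|\,\|\tilde\Phi\|,\qquad\qquad \|\Phi\|^2\le C\,Q(\Phi)\quad\text{for }\Phi\in X. \tag{17}
$$

*First bound.* At the edge of the cloud, any function $v$ satisfies

$$
\int_{r>1-d}v^2\le Cd^2\int_{r>1/2}f^2(v/f)'^2+C\int_{1-2d}^{1-d}v^2 . \tag{18}
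$$

On $|r-1|\le2d$, this is Poincaré's inequality for $v/f$ combined with (P4). Farther out, apply Eq. (15) to $v$ times a cutoff that rises on $[1+d,1+2d]$, and use $W_a\ge d^{-2}$. The same cutoff argument with $W_b\ge c\varepsilon^{-2}$ gives $\int Z^2\le C\|\Phi\|^2$.

Hardy's inequality and (P4) give $\int_{1/2}^{1-d}\phi^2\le C\|\Phi\|^2$. Equation (18) then implies

$$
\int_{r>1/2}A^2\le Cd^2\|\Phi\|^2,\qquad \int_{r>1-d}B^2\le Cd\,\|\Phi\|^2 .
$$

The region $r>1-d$ thus contributes $O(d^{3/2})=O(\varepsilon)$ to the $AB$ terms. On $[1/2,1-d]$, write $AB=(fA)\phi$ and use the Cauchy-Schwarz inequality. The region $r<1/2$ and the $YZ$ terms follow directly from Eq. (16) and the bound on $\int Z^2$.

*Second bound.* The $Z$ terms decouple in $Q$ and are controlled by Eq. (15). For the other components we use the localization identity [15]: if $\sum\chi_i^2=1$, then $Q(\Phi)$ equals $\sum Q(\chi_i\Phi)$ minus terms proportional to $\chi_i'^2|\Phi|^2$.

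Take $\chi_1=1$ for $r\le\sqrt{\varepsilon w}$ and $\chi_1=0$ for $r\ge w/2$. Since $w/\varepsilon\to\infty$, we can arrange $|\chi_i'|=o(1/r)$. By (P1),

$$
Q(\chi_1\Phi)\ge c\varepsilon^{-2}\int\chi_1^2(A^2+B^2+Y^2).
$$

For the piece $\chi_2\Phi$, use $2(A-B)^2\ge A^2+\frac32B^2-7A^2$. By Eq. (15), its $B$ terms give $\int f^2\phi'^2+\frac12\int B^2/r^2$. The negative term $-7\int A^2/r^2$ is $o(\|\Phi\|^2)$.

We split the remaining form in $(A,Y)$ into three pieces, using cutoffs that vary where $L\varepsilon<|r-w_*|<2L\varepsilon$. The inner piece is bounded as for $\chi_1$. In the outer piece, $h$ is small and $\varepsilon^2W_b\ge c$, so Eq. (15) gives the lower bound $\int f^2(A/f)'^2+c\varepsilon^{-2}\int(f^2A^2+Y^2)$.

After rescaling, the middle piece converges to the second variation of the planar wall (see also Ref. [16]). That operator is nonnegative by minimality, and its essential spectrum starts at $\min(\gamma-1,2)>0$. Its off-diagonal term becomes negative under $Y\to-Y$. By the Perron-Frobenius theorem, its zero mode $(F',H')$ is simple and has $F'>0$. It is therefore strictly positive on the subspace $A(0)=0$, with a gap independent of $L$.

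The first localization error is $o(1)\int(A^2+B^2+Y^2)/r^2$ over $[\sqrt{\varepsilon w},w/2]$. The second is $C(L\varepsilon)^{-2}\int(A^2+Y^2)$ near the wall. For large $L$, the positive terms absorb both, which proves Eq. (17).

We now regard $X$ as a Hilbert space with inner product $Q$.

### C. Restoring force

We represent the displacement of the core by

$$
T=(\chi f',\,f\phi_*,\,\chi h',\,0),\qquad s=\max\big(4w,\ \varepsilon^{(k+2)/4k}\big). \tag{19}
$$

The cutoff $\chi$ equals 1 for $r\le s$ and vanishes for $r\ge2s$. The function $\phi_*$ equals $1/r$ for $r\le2s$ and $\phi_k$ on $[4s,1]$, with a cutoff interpolating between them. It continues smoothly to zero at $r=2$. For $r<s$, $T$ is an exact translation of the stationary state. This makes the large surface-tension and kinetic terms cancel identically.

The choice of $s$ ensures that

$$
\tau=s^k+\varepsilon^2/s^2\to0,\qquad \tau/s^2\le\mathcal E\equiv\tau^2/\varepsilon^2=o(\Lambda). \tag{20}
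$$

On $[s,2s]$, (P3) and Eq. (4) give $|f-1|+\varepsilon|f'|+\varepsilon^2|f''|\le C\tau$. Because $s\ge\sqrt\varepsilon$, terms containing $h$ at $r\ge s$ are smaller than any power of $\varepsilon$, and we omit them.

Differentiating Eq. (4), we find

$$
\begin{aligned}
(\mathcal LT)_A&=-\varepsilon^{-2}k r^{k-1}\chi f-2f(\phi_*-\chi/r)/r^2-2\chi'f''-f'\nabla^2\chi,\\
(\mathcal LT)_Y&=-\varepsilon^{-2}\lambda k r^{k-1}\chi h .
\end{aligned}\tag{21}
$$

These components contribute $O(\mathcal E^{1/2})\|\Phi\|$ to $Q(T,\Phi)$. The $B$ component vanishes for $r<s$. After an integration by parts, it contributes

$$
b(\phi)=\int_{r>s}f^2[\phi_*,\phi]-\frac{\phi(s)}{s}+\int_s^{2s}(f^2-1)\Big(\frac{\chi\phi}{r}\Big)'dr . \tag{22}
$$

The last term is $O(\tau/s)\|\Phi\|$ in general and $O(\mathcal E)$ for $\phi=\phi_*$. For every $\delta>0$, (P3) gives

$$
\int_{r>s}|f^2-n|\,[\phi_*,\phi_*]\le C\delta\,\omega+C_\delta\,\mathcal E ,
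$$

so this integral is $o(\Lambda)$. Since $|f^2-n|\le Cf^2$ by (P4), we may replace $f^2$ by $n$ in the first term of Eq. (22). The error is $o(\Lambda^{1/2})\|\Phi\|$ in general and $o(\Lambda)$ for $\phi=\phi_*$.

The equation for $\phi_k$ and Eq. (12) give

$$
\int_{r>s}n[\phi_k,\phi]=\left\{s^{-1}-s\,\omega(s)+O(s^{k-1})\right\}\phi(s). \tag{23}
$$

The difference $\phi_*-\phi_k$ equals $-s\,\omega(s)+O(s^{k-1})$ at $r=s$, and $\int_{r>s}n[\phi_*-\phi_k,\phi_*-\phi_k]=o(1)$. Also, $|\phi(r)|\le C\|\Phi\|$ for $w_*\le r\le1/4$. The large terms $\phi(s)/s$ in Eqs. (22) and (23) cancel, leaving

$$
Q(T,\Phi)=o(\Lambda^{1/2})\|\Phi\|,\qquad b(\phi_*)=-2\omega(s)+o(\Lambda). \tag{24}
$$

To complete $Q(T)$, we pair Eq. (21) with $T$. After integration by parts, the terms supported on $[s,2s]$ give $\int\chi'^2f'^2+O(\tau/s^2)=O(\mathcal E)$. The trap terms give

$$
\frac{k}{2\varepsilon^2}\int_0^\infty(\chi^2r^k)'\,(f^2+\lambda h^2-1)\,dr . \tag{25}
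$$

By (P1), the region $r<2w$ contributes $K+o(w^k/\varepsilon^2)$. This is the weight of the core minus its buoyancy, averaged over its area. For $k>2$, (P3) bounds the remainder by $C\mathcal E$.

For $k=2$, the remainder contains a logarithm. Insert

$$
f^2-1=\varepsilon^2\left(\frac{\nabla^2f}{f}-\frac1{r^2}\right)-r^2-\gamma h^2
$$

under a cutoff $\tilde\chi$ that equals 1 on $[4w,s]$ and vanishes outside $[2w,2s]$. The two end intervals contribute $O(1+\mathcal E)$ by (P3). We have $\int\tilde\chi\nabla^2f=\int(f-1)\nabla^2\tilde\chi=o(1)$, and

$$
\int\tilde\chi\,|\nabla^2f|\,|f^{-1}-1|\le C\varepsilon^{-2}\int_{2w}^{2s}(r^2+\varepsilon^2/r^2)^2=O(1+\mathcal E).
$$

The remainder is therefore $-2\ln(s/w)+O(1+\mathcal E)$, which converts $\omega(s)$ into $\omega(w)$.

For all $k\ge2$, we conclude that

$$
Q(T)=K-2\omega+o(\Lambda),\qquad 2\int T\cdot JT=2\int_0^\infty\chi\,(f^2)'\,dr=2+o(1). \tag{26}
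$$

The second relation is the Magnus term.

### D. Inertial mass

The mass comes from the functional

$$
2\int\Phi\cdot JT=2\int(f\phi_*A+\chi f'B+\sigma\chi h'Z).
$$

Its first term is $O(\varepsilon\sqrt{\ln(1/w)})\|\Phi\|$. We compare the other two with $-Q(\Theta,\Phi)$, where

$$
\Theta=(0,\,f\varphi,\,0,\,\sigma rh/\kappa)\in X,\qquad \varphi=-\eta\,w_*^2/r .
$$

The cutoff $\eta$ equals 1 on $[3w/4,Lw]$ and vanishes outside $[w/2,2Lw]$. Physically, $\Theta$ is a uniform flow of the core together with the backflow around a cylinder.

The $Z$ components agree, because the last operator in Eq. (14) maps $rh$ to $-2\kappa h'$. By Eqs. (5) and (15), this component contributes exactly $\varrho w^2$ to $Q(\Theta)$.

For the $B$ components, let $\mathbb 1$ be the indicator function of $r>w_*$. Properties (P1) and (P3), together with $s^{k+1}\ll w$, give

$$
\int_{w/2}^{\max(2s,\,2Lw)}(f^2-\mathbb 1)^2/f^2=o(w^2).
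$$

The Cauchy-Schwarz inequality then lets us replace $f^2$ by $\mathbb 1$ in both of the following integrals:

$$
\int\chi(f^2)'\phi=w_*\phi(w_*)+o(w)\|\Phi\|,
$$

$$
\int f^2[\varphi,\phi]=-w_*\phi(w_*)+\{O(w/L)+o(w)\}\|\Phi\| .
$$

In the first, (P2) disposes of $r<3w/4$, and we integrate by parts before making the replacement. The remaining term of $Q(\Theta,\Phi)$ is $-2\int f\varphi A/r^2=O(\varepsilon)\|\Phi\|$. Finally, $\int f^2[\varphi,\varphi]=w^2\{1+O(L^{-2})+o(1)\}$, which is the added mass.

Let $\Phi_1\in X$ represent the functional, so that $Q(\Phi_1,\Phi)=2\int\Phi\cdot JT$ on $X$. Taking $L$ large, we obtain

$$
Q(\Phi_1)^{1/2}=M^{1/2}[1+o(1)]+O\big(\varepsilon\sqrt{\ln(1/w)}\big). \tag{27}
$$

### E. Precession frequencies

Let $\Phi_0\in X$ represent $Q(T,\cdot)$, so that $Q(\Phi_0)=o(\Lambda)$ by Eq. (24). Let $\mathcal J$ be the operator on $X$ that represents $2\int\tilde\Phi\cdot J\Phi$. Its norm is $O(\varepsilon)$ by Eq. (17).

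Choose any $\bar\Omega\ll1/\varepsilon$, which means any frequency well below the sound scale. Then $1+\Omega\mathcal J$ is invertible for all complex $|\Omega|\le\bar\Omega$. Since $f'(w_*)\ne0$, every perturbation is a multiple of $T$ plus an element of $X$. Eliminating the latter exactly from Eq. (14) leaves the scalar condition $S(\Omega)=0$, where

$$
S(\Omega)=Q(T)+2\Omega\int T\cdot JT-Q\big(\Phi_0+\Omega\Phi_1,\,(1+\Omega\mathcal J)^{-1}(\Phi_0+\Omega\Phi_1)\big). \tag{28}
$$

We insert Eqs. (26) and (27) and note that $\varepsilon^2|\Omega|^2\ln(1/w)=o(|\Omega|)$. This proves our main result.

**Theorem.** *Let $k\ge2$ and $\gamma>1$, and assume Eqs. (3) and (6). For small $\varepsilon$, the dipole eigenfrequencies of the filled vortex of Sec. II C in the disk $|\Omega|\le\bar\Omega\ll1/\varepsilon$ are exactly the zeros of an analytic function $S$. It is real on the real axis, and uniformly in the disk*

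$$
S(\Omega)=K-2\omega+2\Omega-M\Omega^2+o\big(\Lambda+|\Omega|+w^2|\Omega|^2\big). \tag{29}
$$

*Each of these modes displaces the core.*

First suppose that $w\ll\varepsilon^{2/(k+2)}$. We can then choose $\Lambda\ll\bar\Omega\ll\min(\varepsilon^{-1},w^{-2})$. Rouché's theorem gives exactly one zero, which must be real:

$$
\Omega_-=\omega-\frac{k(\lambda-1)}{4}\,\frac{w^k}{\varepsilon^2}+o(\Lambda). \tag{30}
$$

For $\lambda<1$, the precession is forward. For $\lambda>1$ and any fixed $\delta>0$, it is forward if $w<(1-\delta)w_{\rm rev}$ and backward if $w>(1+\delta)w_{\rm rev}$, where

$$
w_{\rm rev}=\begin{cases}\varepsilon\left[\dfrac{2\ln(1/\varepsilon)}{\lambda-1}\right]^{1/2},&k=2,\\[3mm]\left[\dfrac{4\,\omega_k\,\varepsilon^2}{k(\lambda-1)}\right]^{1/k},&k>2 .\end{cases} \tag{31}
$$

The coupling used in Ref. [9] is $\nu=N_bg_{aa}m_a/\pi\hbar^2=\sigma w^2/2\varepsilon^2$. In a common harmonic trap, Eq. (31) reads

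$$
\nu_{\rm rev}=\frac{\ln(R/\xi)}{1-\sqrt{g_{bb}/g_{aa}}}.
$$

The denominator is the buoyancy factor anticipated in Ref. [10] and absent from Ref. [9].

For $k>2$, the point-vortex potential $\nu\rho^k$ has no curvature at the center, and small orbits in that model never reverse. The GP equations do reverse them, because the extended core samples the curvature of the trap. The critical population is $N_b/N_a\simeq\sigma w_{\rm rev}^2(k+2)/k\propto(\xi/R)^{4/k}$. For a common quartic trap with $\sigma=2$ and $\xi/R=0.01$, the leading-order formula gives $w_{\rm rev}\approx0.12$ and $N_b/N_a\approx0.04$.

Next suppose that $k>2$ and $w\gg\sqrt\varepsilon$. The scale $\Omega_1=w^{-2}+w^{k/2-1}/\varepsilon$ is then much smaller than $1/\varepsilon$, and we take $\Omega_1\ll\bar\Omega\ll1/\varepsilon$. On this scale the error in Eq. (29) is $o(M\Omega_1^2)$, and $M\omega\to0$. Rouché's theorem now gives exactly two zeros,

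$$
\Omega_\pm=\frac{1\pm\sqrt{1+MK}}{M}+o(\Omega_1). \tag{32}
$$

For $k>2$, the ranges of Eqs. (30) and (32) overlap and together cover all of Eq. (6). When $\lambda>1$, the lower root stays negative throughout that range once $w>(1+\delta)w_{\rm rev}$.

### F. Stability of the centered vortex

For a light core, $K$ is negative and the two roots in Eq. (32) can collide. For $k>2$ and $\lambda<1$, the collision occurs at

$$
w_{\rm inst}=\left[\frac{2\,\varepsilon^2}{k(1-\lambda)(1+\varrho)}\right]^{1/(k+2)} . \tag{33}
$$

For $w<(1-\delta)w_{\rm inst}$, the frequencies found above are real and positive. For $w>(1+\delta)w_{\rm inst}$, they form a complex-conjugate pair, and the vortex is dynamically unstable. The critical population scales as $N_b/N_a\propto(\xi/R)^{4/(k+2)}$ and vanishes in the TF limit. In the model of Ref. [9], the corresponding instability at the center requires a mass ratio of order unity.

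For a heavy core, the reversal also marks the onset of energetic stability. By Eqs. (17) and (28), $Q$ is positive in the dipole sector exactly when $S(0)>0$. The higher angular sectors are then controlled by Mironescu's ordering argument [17]. For angular number $m\ge2$, the term $2(A-B)^2/r^2$ in $Q$ becomes

$$
\frac{(m^2+1)(A^2+B^2)-4mAB}{r^2},
$$

which exceeds it by at least $(m-1)^2(A^2+B^2)/r^2$. The centrifugal terms of component $b$ also increase. Axisymmetric perturbations have nonnegative energy by the minimization in Sec. II C and by Eq. (15).

For $\lambda>1$ and $w>(1+\delta)w_{\rm rev}$, the second variation of the energy at fixed atom numbers is therefore nonnegative, and it is positive in every nonaxisymmetric sector. For $w<(1-\delta)w_{\rm rev}$, it has a negative direction.

## IV. Conclusions and Outlook

We have derived the precession of a filled vortex near the center of an $r^k$ trap from the coupled GP equations, with no trial-function approximation or fitted cutoff. The result has the quadratic form familiar from massive point vortices, and all its coefficients are asymptotically exact. Heavy cores reverse the precession and stabilize the vortex energetically at the radius given by Eq. (31). In traps flatter than harmonic, light cores become unstable at the radius given by Eq. (33). For $k>2$, both thresholds arise from the finite size of the core.

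The theorem concerns linearized motion about the center and does not treat the orbits of finite radius studied in Ref. [9]. It is also a leading-order statement. The surface-tension correction estimated in Ref. [10] lies within our error term and may matter at moderate $R/\xi$, especially for $k=2$. The neutrally buoyant case $\lambda=1$ requires that correction. Harmonic traps with $w\gtrsim\sqrt\varepsilon$, where the frequencies reach the sound scale, need a separate analysis.

For finite orbits, Eq. (25) suggests replacing the point potential $\nu\rho^k$ by the net weight of the core averaged over its area. We have not proved this extension. The scaling $N_b/N_a\propto(\xi/R)^{4/k}$ could be tested with an immiscible mixture in an optical trap of adjustable exponent.
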